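\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
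\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\pfstep}[1]{\vskip.5em {\it #1}.}

\begin{document}

\title[Subcritical well-posedness of Chern-Simons-Higgs]{Local well-posedness of the Chern-Simons-Higgs equations in the Coulomb gauge in the full subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh \cite{Oh} showed that the abelian Chern-Simons-Higgs system in the Coulomb gauge is locally well-posed in $H^{\gamma}\times H^{\gamma-1}$ for $\gamma>3/4$, a quarter of a derivative above scaling. We prove local well-posedness for all $\gamma>1/2$, for data of any size and with analytic dependence on the data. For $\gamma<1/2$ the data-to-solution map is discontinuous. The endpoint $\gamma=1/2$ is left open. The proof takes place in an auxiliary gauge, where the symbol of the quartic interaction is a Jacobian.
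\end{abstract}
\maketitle

\section{Introduction}
On the Minkowski space $\R^{1+2}$ with signature $(-,+,+)$, consider the \emph{abelian Chern-Simons-Higgs system}
\begin{equation}\label{CSH}\tag{CSH}
F_{\mu\nu}=\eps_{\mu\nu\lambda}J^{\lambda},\qquad J_\mu=\Im(\phi\,\overline{\D_\mu\phi}),\qquad \D^\mu\D_\mu\phi=m\phi+W(\phi).
\end{equation}
Here $\phi$ is complex-valued, $A$ is a real 1-form, $F=\ud A$, $\D_\mu=\rd_\mu-iA_\mu$, $\eps_{012}=1$ and $m\ge0$. The self-interaction is $W(\phi)=\phi V'(|\phi|^2)$, where $V$ is a real polynomial with $V(0)=0$.

We prove that \eqref{CSH} in the Coulomb gauge is locally well-posed for data $(\phi,\D_t\phi)(0)\in H^\gamma\times H^{\gamma-1}$ with $\gamma>1/2$, which is the whole range above scaling. We also prove that it is ill-posed below that exponent. Precise statements are in \S\ref{sec:main}.

The model is due to Hong-Kim-Pac \cite{HKP} and Jackiw-Weinberg \cite{JW}. Its Cauchy problem was studied by Chae-Choe \cite{CC}, Huh \cite{Huh1,Huh2} and Bournaveas \cite{Bou}. In the Lorenz gauge, Selberg-Tesfahun \cite{ST} obtained global finite energy solutions and local well-posedness for $\gamma>7/8$, and Huh-Oh \cite{HO} reached $\gamma>3/4$. Oh \cite{Oh} obtained $\gamma>3/4$ and finite energy global well-posedness in the Coulomb gauge. Later, Pecher treated the temporal gauge \cite{P1} and came close to scaling in Fourier-Lebesgue spaces \cite{P2}. Cho-Hong \cite{CH} reached $\gamma>3/4$ for a non-abelian model in the Lorenz gauge. They also showed that its flow is not $C^2$ when $A$ is measured in a Sobolev space of order less than $1/4$, and not $C^3$ when $\gamma<1/2$. To our knowledge, $3/4$ has remained the best Sobolev exponent for \eqref{CSH} in any gauge; see the recent account in \cite{ZZ}.

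There are two obstacles near $\gamma=1/2$. The first is that the usual null form estimates in two dimensions lose a quarter of a derivative. The second is visible in the following heuristic. A wave packet of unit charge, frequency $N^2$ and width $N^{-1}$ carries a Coulomb potential of size $N$ along a light ray for unit time. A parallel packet $\phi$ of frequency $N$, normalized in $H^{1/2}$, then has $\int A^\mu A_\mu|\phi|^2\sim N^{1/2}$. This growth is an artifact of the gauge, and it suggests that the Coulomb equations should not be estimated term by term.

We therefore solve the equations in an auxiliary gauge, close to the Lorenz gauge, and never measure the potential in a Sobolev norm. The quartic interaction then has the symbol
\[
\frac{\det(k_1,k_2,k_3)}{q^2},\qquad q=k_1+k_2=-k_3-k_4 .
\]
For fixed $k_1,k_4$, the numerator is a multiple of the Jacobian of $q\mapsto(q^2,k_2^2,k_3^2)$. One application of Cauchy-Schwarz thus gives the scale-invariant estimate up to logarithms. For the higher order terms, we show that the potential is a sum of forms $u\,\ud v$, where $u,v$ are multipliers of the solution space, and of a remainder mapping that space to $L^2$. Together with a duality argument, this reduces interactions of every order to the quartic one.

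Several ingredients come from earlier work. The Cauchy-Schwarz method in wave-Sobolev spaces and the identity for the null form $Q_0$ go back to Klainerman-Machedon \cite{KM}; see also \cite{KS}. Machedon-Sterbenz \cite{MS} used cancellation in the full trilinear term to approach scaling for the Maxwell-Klein-Gordon equations in three dimensions. The determinant of three normal vectors is the transversality factor in the nonlinear Loomis-Whitney inequality \cite{BCW,BHT}. Our decomposition into functions of $(t,x\cdot\omega)$ is modeled on the plane wave decomposition of Tataru \cite{Tat}. We control $\D_t\phi$ by a weak form of Oh's twisted Duhamel formula \cite{Oh}.

For related models, almost critical results were obtained by Liu-Smith-Tataru \cite{LST} for the Chern-Simons-Schr\"odinger system with small data, and announced by Hong-Lee \cite{HL} for the Chern-Simons-Dirac system. The former led Oh \cite{Oh} to ask for such a result for \eqref{CSH}. Theorem \ref{thm:lwp} provides it.

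\subsection{Basic properties of \eqref{CSH}}
If $m=0$ and $V(r)=cr^3$, the system is invariant under $(A,\phi)\mapsto(\lambda A,\lambda^{1/2}\phi)(\lambda t,\lambda x)$, which preserves the $\dot H^{1/2}$ norm of $\phi$. It is always invariant under the gauge transforms $(A,\phi)\mapsto(A+\ud\chi,e^{i\chi}\phi)$. In the \emph{Coulomb gauge} $\rd^jA_j=0$, the potential is given by
\begin{equation}\label{coulomb}
A_1=\Delta^{-1}\rd_2J_0,\qquad A_2=-\Delta^{-1}\rd_1J_0,\qquad A_0=\Delta^{-1}(\rd_2J_1-\rd_1J_2).
\end{equation}
As observed in \cite{Oh}, these formulas determine first $A_1,A_2$ and then $A_0$ from $(\phi,\D_t\phi)$. For $1/2<\gamma<1$, the Sobolev product rule gives $H^\gamma\cdot H^{\gamma-1}\subset\dot H^{2\gamma-2}$ and $\dot H^{2\gamma-1}\cdot H^\gamma\subset H^{\gamma-1}$. Hence $A(t)\in\dot H^{2\gamma-1}$ is a continuous polynomial function of $(\phi,\D_t\phi)(t)\in H^\gamma\times H^{\gamma-1}$. The initial data are therefore just a pair
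\[
(\phi,\D_t\phi)|_{t=0}=(f,g).
\]
By a \emph{smooth solution} we mean a solution of \eqref{CSH}, \eqref{coulomb} for which $\phi$ and $\D_t\phi$ are continuous in time with values in $H^\infty$. For data in $H^\infty$, smooth solutions exist locally in time and are unique \cite[Theorem 1.4]{Oh}.

\subsection{Main results}\label{sec:main}
The range $3/4<\gamma\le1$ is covered by \cite{Oh}. We treat the rest of the subcritical range, under the same condition on $V$.

\begin{theorem}[Local well-posedness]\label{thm:lwp}
Let $1/2<\gamma\le3/4$ and $\deg V<1+\frac1{1-\gamma}$. For every $\cI>0$ there is $T=T(\cI,\gamma,m,V)>0$ with the following properties.
\begin{enumerate}
\item If $f,g\in H^\infty$ and $\nrm{(f,g)}_{H^\gamma\times H^{\gamma-1}}<\cI$, then the smooth solution with data $(f,g)$ exists on $[-T,T]$.
\item The map $(f,g)\mapsto(A,\phi,\D_t\phi)$ has a unique continuous extension
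\[
\{\nrm{(f,g)}_{H^\gamma\times H^{\gamma-1}}<\cI\}\longrightarrow C([-T,T];\dot H^{2\gamma-1}\times H^\gamma\times H^{\gamma-1}).
\]
This extension is Lipschitz and real-analytic.
\end{enumerate}
\end{theorem}

Every $V$ of degree at most three, including the self-dual potential, is allowed for all $\gamma>1/2$. Rough solutions are understood as the unique limits of smooth solutions. We do not claim unconditional uniqueness.

\begin{theorem}[Ill-posedness]\label{thm:ill}
Let $m$ and $V$ be arbitrary. There are data $(f,g)$ and $(f_n,g_n)$ in $C_c^\infty\times C_c^\infty$ such that $(f_n,g_n)\to(f,g)$ in $H^\gamma\times H^{\gamma-1}$ for every $\gamma<1/2$, and the following hold.
\begin{enumerate}
\item The initial potentials do not converge in the sense of distributions to that of $(f,g)$.
\item There is no $T>0$ such that the smooth solutions all exist on $[-T,T]$ and $\phi_n\to\phi$ in $L^2_{\mathrm{loc}}((-T,T)\times\R^2)$.
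\end{enumerate}
The data $(f,g)$ may be taken arbitrarily small.
\end{theorem}

\begin{remark}
At $\gamma=1/2$ the lifespan cannot in general depend only on the norm of the data. For $m=0$ and $V=-r^3$, real data give $A=0$ and $\rd_t^2\phi=\Delta\phi+3\phi^5$. Rescaling a solution that blows up gives data bounded in $H^{1/2}\times H^{-1/2}$ whose lifespans tend to zero. We do not settle whether small data are well-posed at $\gamma=1/2$, since our estimates lose logarithms.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the basic inequalities and the function spaces. In Section \ref{sec:A} we introduce the auxiliary gauge and solve for the potential in terms of the scalar field. Section \ref{sec:phi} concerns the wave equation. The main theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
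\begin{itemize}
\item Space-time frequencies are written $k=(\tau,\xi)$, or $q,l,p$, and $\widehat\psi$ is the space-time Fourier transform. Powers of $2\pi$ are suppressed. We set $e_0=(1,0,0)$ and $\brk k=1+|k|$, where $|k|$ is the Euclidean length.
\item For space-time vectors, $k\cdot k'=-\tau\tau'+\xi\cdot\xi'$ and $k^2=k\cdot k$. The cross product is defined by $(k\times k')\cdot k''=\det(k,k',k'')$. It satisfies
\begin{equation}\label{cross}
k\times(k'\times k'')=(k\cdot k')k''-(k\cdot k'')k',\qquad (k\times k')^2=(k\cdot k')^2-k^2k'^2 .
\end{equation}
The first equation of \eqref{CSH} reads $\rd\times A=J$.
\item We put $d(k)=1+\big||\tau|-|\xi|\big|$, $w(k)=\brk k d(k)$ and $\Gamma=\{d(k)\le\brk k/10\}$. On $\Gamma$ we have $|\tau|\sim|\xi|\sim\brk k$. Everywhere,
\begin{equation}\label{weights}
w(k)\sim|k^2|+\brk k,\qquad \brk k\ls\brk\xi d(k),\qquad d(k+q)\ls\brk q d(k).
\end{equation}
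We abbreviate $N_j=\brk{k_j}$, $d_j=d(k_j)$ and $w_j=w(k_j)$, with the index $0$ referring to $q$. Also $w_{\max}=\max(w_0,w_1,w_2)$.
\item $N\ge1$ is dyadic. $P_N$ is the sharp projection to $N\le\brk q<2N$, and $\Pi_{\le N}$ is the sharp projection to $|\xi|\le N$. A function \emph{has frequency $\ls N$} if its Fourier transform is supported in $\brk q\ls N$, and similarly for $\sim N$.
\item $x\la y$ means $x\le C(\log 2N)^Cy$.
\item For a function $a\ge0$ of the frequency, $a^\flat(\xi)=\int a\,\ud\tau$ and $\nrm a_X=\nrm{w^{1/2}a}_{L^2}$. For space-time functions, $\nrm\psi_X=\nrm{w^{1/2}\widehat\psi}_{L^2}$ and $\nrm F_{X^*}=\nrm{w^{-1/2}\widehat F}_{L^2}$.
\end{itemize}
Suppose that a bilinear expression in $a(k_1),b(k_2)$ involves only $|k_1+k_2|\ls N^C$. By tiling and Cauchy-Schwarz, we may assume that $a$ and $b$ are each supported in a ball of radius $O(N^C)$, with arbitrary center. We refer to this step as \emph{localizing}.

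\subsection{Basic inequalities}
H\"older's inequality in $\tau$ and \eqref{weights} give
\begin{equation}\label{holder}
\nrm{\brk k^{1/2}a}_{L^2_\xi L^r_\tau}+\nrm{\brk\xi^{-1/2}\brk ka}_{L^2}\ls\nrm a_X\qquad(1<r\le2).
\end{equation}
In particular $X\subset L^4_tH^{1/2}_x\subset L^4$. If $a$ is supported in a ball of radius $O(N^C)$, then
\begin{equation}\label{trace}
\nrm{\brk\xi^{1/2}a^\flat}_{L^2}\la\nrm a_X .
\end{equation}
We use the Strichartz estimates \cite{GV} in their wave-Sobolev form \cite{KS}:
\begin{equation}\label{strich}
\nrm\psi_{L^p_tL^r_x}\ls\nrm{\brk\xi^{1-\frac1p-\frac2r}d^{\,b}\widehat\psi}_{L^2}\qquad\text{if }\ \tfrac2p+\tfrac1r\le\tfrac12,\ \ p,r<\infty,\ \ b>\tfrac12 .
\end{equation}
Summing over dyadic values of $d$, we get $\nrm\psi_{L^6}\la\nrm\psi_X$ when $\psi$ has frequency $\ls N^C$.

The next lemma is the usual null form bound.
\begin{lemma}\label{lem:null}
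If $q=\pm(k_1+k_2)$, then
\begin{gather}
|k_1\times k_2|^2\ls N_0N_1N_2(d_0+d_1+d_2),\label{null1}\\
|k_1\times k_2|+N_1+N_2\ls w_0^{1/2}\big(w_1^{1/2}N_2^{1/2}+N_1^{1/2}w_2^{1/2}\big).\label{null2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\delta=d_0+d_1+d_2$, and note that $N_0N_1N_2\sim N_{\min}N_{\max}^2$. By Heron's formula, $4|\xi_1\wedge\xi_2|^2$ is the product of the four numbers $\big||\xi|\pm|\xi_1|\pm|\xi_2|\big|$. The smallest is at most $\delta$, and the product of the others is $O(N_0N_1N_2)$. By \eqref{cross}, $|k_1\times k_2|^2\ls|\xi_1\wedge\xi_2|^2+w_{\max}^2$. This proves \eqref{null1} when $\delta\le N_{\min}$. Otherwise use $|k_1\times k_2|\ls N_{\min}N_{\max}$. The bound \eqref{null2} follows from \eqref{null1}.
\end{proof}

\begin{lemma}[Jacobian bound]\label{lem:jac}
Let $Q\subset\R^3$ be a ball of radius $O(N)$, with projection $I$ on the $\tau$-axis. For all $z_1,z_2,z_3\in\R^3$ and $\beta\ge0$,
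\[
\int_Q\frac{|\det(q-z_1,q-z_2,q-z_3)|}{w(q-z_1)w(q-z_2)w(q-z_3)}\,\ud q\la1,\qquad
\int_Q\frac{|\det(q-z_1,q-z_2,e_0)|}{w(q-z_1)w(q-z_2)}\beta(\tau)\,\ud q\la\int_I\beta\,\ud\tau .
\]
\end{lemma}
\begin{proof}
Let $y_j=(q-z_j)^2$. The Jacobian of $q\mapsto(y_1,y_2,y_3)$ is $\pm8$ times the first determinant. Since $y_1-y_2$ and $y_1-y_3$ are affine in $q$, the map is at most two-to-one on its regular set. Put $L_j=\min_Q\brk{q-z_j}$. Then $w(q-z_j)\gtrsim|y_j|+L_j$, and $y_j$ ranges over an interval of length $O(N^2L_j)$. Each $y_j$-integral is therefore $O(\log2N)$. For the second estimate use the variables $(y_1,y_2,\tau)$.
\end{proof}

\subsection{Multipliers}
For $u\ge0$ let $\nrm u_\cM=\sup\{\nrm{u*a}_X:\nrm a_X\le1\}$. In polar coordinates $\xi=r\omega$, define
\[
\nrm u_\cZ=\int_{S^1}\Big(\iint w\,r^2|u|^2\,\ud\tau\,\ud r\Big)^{1/2}\ud\omega,\qquad
\nrm h_\cR=\operatorname*{ess\,sup}_{\omega\in S^1}\Big(\iint w|h|^2\,\ud\tau\,\ud r\Big)^{1/2}.
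\]
These two norms are dual under the pairing $\int wuh\,\ud q$. Put $\rho(k)=(1+\brk k/N)^{1/2}$, and let $\mathbf 1_N$ be the indicator function of $\{\brk q\ls N\}$.

\begin{lemma}\label{lem:mult}
Let $u,h,a,b,F\ge0$, with $u$ supported in some ball of radius $O(N)$. Then
\begin{align}
\nrm u_\cM&\la\nrm u_\cZ,\label{m1}\\
\nrm{\mathbf 1_Nw^{-1}(a*(wb))}_\cR&\la\nrm a_X\nrm b_X,\label{m2}\\
\nrm{(\mathbf 1_Nh)*(\rho a)}_{L^2}&\la\nrm h_\cR\nrm a_X,\label{m3}\\
\nrm{\mathbf 1_Nw^{-1}(F*(\rho a))}_\cZ&\la\nrm F_{L^2}\nrm a_X.\label{m4}
\end{align}
\end{lemma}
\begin{proof}
The estimates \eqref{m2} and \eqref{m4} follow by duality from \eqref{m1} and \eqref{m3}.

\pfstep{Proof of \eqref{m1}}
Let $L=(\pm1,\omega)$ and let $I$ be an interval of length $O(N)$. We claim that
\begin{equation}\label{line}
\int_I\frac{\ud\alpha}{\brk\alpha\,w(k-\alpha L)}\la\frac1{w(k)} .
\end{equation}
Since $(k-\alpha L)^2=k^2-2\alpha\,k\cdot L$, we have $w(k)\ls w(k-\alpha L)+\brk{k\cdot L}|\alpha|$. Moreover $w(k-\alpha L)\gtrsim\brk{k\cdot L}\brk{\alpha-\alpha_0}$ for some $\alpha_0$. Indeed, if $|k\cdot L|\ge1$, take $\alpha_0=k^2/(2k\cdot L)$ and use $|k-\alpha L|\gtrsim|k\cdot L|$. Otherwise take $\alpha_0=\pm\tau$. This proves \eqref{line}.

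For fixed $\omega$ write $l=(\tau,r\omega)=\alpha(1,\omega)+\beta(-1,\omega)$, so that $w(l)\sim\brk\alpha\brk\beta$. Two applications of \eqref{line} give
\[
\iint_{l\in\operatorname{supp}u}\frac{w(k)}{w(l)\,w(k-l)}\,\ud\tau\,\ud r\la1 .
\]
By Cauchy-Schwarz, the function $k\mapsto\iint u(l)a(k-l)\,r\,\ud\tau\,\ud r$ has $X$ norm $\la(\iint wr^2u^2)^{1/2}\nrm a_X$. Now integrate in $\omega$.

\pfstep{Proof of \eqref{m3}}
Let $q=(\tau,\xi)$, $k=p-q=(\tau',\xi')$, $\vartheta=|\sin\angle(\xi,\xi')|$ and $\vartheta_*=\vartheta+N^{-10}$. By Cauchy-Schwarz,
\[
\big|(\mathbf 1_Nh)*(\rho a)(p)\big|^2\le\int\mathbf 1_N\frac{|\xi|\vartheta_*\,\rho(k)^2}{w(q)w(k)}\,\ud q\ \int\frac{w(q)h(q)^2\,w(k)a(k)^2}{|\xi|\vartheta_*}\,\ud q .
\]
The integral in $p$ of the second factor is $\la\nrm h_\cR^2\nrm a_X^2$, because $\int\vartheta_*^{-1}\ud\omega\la1$. It remains to show that the first factor is $\la1$. The term $N^{-10}$ contributes $O(1)$. Where $|\xi'|\ge\brk k/10$, we have
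\[
|\xi|\vartheta\rho(k)^2\ls|\det(q,k,e_0)|\,(\brk{\tau'}^{-1}+N^{-1}),
\]
and Lemma \ref{lem:jac} applies. Elsewhere $w(k)\sim\brk k^2$. The integrand is then $\ls d(q)^{-1}(\brk{\xi'}^{-2}+N^{-1}\brk{\xi'}^{-1})$, whose integral is $\la1$.
\end{proof}

\subsection{Function spaces for currents and potentials}
Let $j(\psi,\varphi)=\psi\,\ud\varphi-\varphi\,\ud\psi$. An \emph{elementary current} is a 1-form $J$ with
\begin{equation}\label{elemJ}
\widehat J(q)=\int_{k_1+k_2=q}\fm(k_1,k_2)\,(k_2-k_1)\,a(k_1)b(k_2),\qquad|\fm|\le1 .
\end{equation}
Its size is $\nrm a_X\nrm b_X$. An \emph{elementary potential} is a 1-form $\Omega$ with
\[
\widehat\Omega(q)=\int_{l+l'=q}\fm(l,l')\;l\;v(l)u(l'),\qquad|\fm|\le1,\quad u,v\ge0,\quad\operatorname{supp}v\subset\Gamma .
\]
Its size is $\nrm u_\cM\nrm v_\cM$. We allow $u=\delta_0$, in which case $\Omega$ is a gradient. Let $\cY$ and $\cN$ be the spaces of sums of elementary currents and of elementary potentials, respectively. Each is normed by the infimum of the sum of the sizes.

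For a complex 1-form $B$ with $\widehat B\in L^1_{\mathrm{loc}}$, put
\[
\Lambda_\lambda(B;a,b)=\int_{q+k_1+k_2+\lambda e_0=0}|\widehat B(q)\cdot(k_1-k_2)|\,a(k_1)b(k_2).
\]
In the following definitions, the suprema are over nonnegative $a,b$ of unit $X$ norm, and over nonnegative $f,g$ with $\nrm{\brk\xi^{1/2}f}_{L^2}=\nrm{\brk\xi^{1/2}g}_{L^2}=1$:
\begin{align*}
\nrm B_{\cP_0}&=\sup\Lambda_0(B;a,b),&
\nrm B_\cP&=\nrm B_{\cP_0}+\sup\int_\R\Lambda_\lambda(B;a,b)\frac{\ud\lambda}{\brk\lambda},\\
\nrm B_\cG&=\sup\nrm{|\widehat B|*a}_{L^2},&
\nrm B_\cT&=\sup\int_{\xi+\xi_1+\xi_2=0}|\widehat B|^\flat(\xi)f(\xi_1)g(\xi_2).
\end{align*}
The norm $\cP_0$ is dual to $\cY$ under the pairing $\int B\cdot J$. The norm $\cP$ also allows sharp cutoffs in time. Call an interval $I$ \emph{admissible} if $I=\R$ or $|I|\le10$. Since $|\widehat{1_I}(\lambda)|\ls\brk\lambda^{-1}$ when $|I|\le10$, every admissible $I$ satisfies
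\begin{equation}\label{pair}
\Big|\int_{I\times\R^2}B\cdot J\Big|\ls\nrm B_\cP\nrm J_\cY .
\end{equation}
The norm $\cT$ controls multiplication by $B(t)$ from $H^{1/2}$ to $H^{-1/2}$. Finally, set
\[
\nrm B_\cB=\nrm B_\cP+\inf_{B=\Omega+G}\big(\nrm\Omega_\cN+\nrm G_\cG\big),\qquad\nrm B_\cA=\nrm B_\cB+\nrm B_\cT .
\]
These norms are translation invariant. They do not increase when $\widehat B$ is multiplied by a scalar function of modulus at most one.

\begin{lemma}[Crude bounds]\label{lem:crude}
For $1\le p<2$ we have $\nrm B_\cB\ls\nrm{\brk\xi\widehat B}_{L^1_\xi L^p_\tau}$. Also $\nrm B_\cT\le\nrm{\widehat B}_{L^1}$, and
\[
\int_{|q|\le N}|\widehat B|\,\ud q\ls N\nrm B_{\cP_0},\qquad\int_{|\xi|\le N}|\widehat B|\,\ud q\ls N\nrm B_\cT .
\]
\end{lemma}
\begin{proof}
The bounds for $\cP$ and $\cG$ follow from Young's inequality in $\tau$ and \eqref{holder}. Here we use $\brk{\xi_1}\ls\brk\xi\brk{\xi_2}$ and $\brk\lambda^{-1}\in L^r$ for $r>1$. The bound for $\cT$ is immediate. For the last two estimates, test with indicator functions of balls of radius $3N$.
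\end{proof}

\begin{lemma}[Remainders]\label{lem:rem}
Let $G$ have frequency $\sim N$. Then $\nrm G_\cG+\nrm G_\cT$ is $\la$ each of the following:
\[
\text{\rm(i) }\ \nrm{\widehat G}_\cR,\qquad\text{\rm(ii) }\ N^{1/2}\nrm G_{L^2},\qquad\text{\rm(iii) }\ \nrm a_X\nrm b_X,\ \text{ provided }|\widehat G|\le a*b .
\]
\end{lemma}
\begin{proof}
Since $H^{1/2}\subset L^4$, we have $\nrm G_\cT\ls\nrm{|\widehat G|^\flat}_{L^2}$. In case (i), bound this by Cauchy-Schwarz and $\int_{\brk q\sim N}w^{-1}\ud\tau\la N^{-1}$. In case (ii), use Cauchy-Schwarz. In case (iii), localize and use \eqref{trace} and $H^{1/2}\subset L^4$.

For the $\cG$ norm, case (i) follows from \eqref{m3}. In the other cases, by almost orthogonality we may assume that the test function $c$ is supported in a ball of radius $N$. For (ii), use H\"older in $L^2_tL^4_x\times L^\infty_tL^4_x$, Bernstein and \eqref{trace}. For (iii), localize $a$ and $b$ as well. If all three balls lie in $\brk k\ls N^{10}$, use the $L^6$ estimate three times. Otherwise one of $a,b,c$ has $L^2$ norm $\ls N^{-5}$ times its $X$ norm, and we use $\nrm{a*b*c}_{L^2}\ls N^3\nrm a_{L^2}\nrm b_{L^2}\nrm c_{L^2}$.
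\end{proof}

\begin{lemma}[Time cutoffs]\label{lem:cut}
If $B$ has frequency $\ls N$, then $\nrm B_\cP\la\nrm B_{\cP_0}+\nrm B_\cT$.
\end{lemma}
\begin{proof}
Let $\nrm a_X=\nrm b_X=1$. The function $\brk\lambda^{-1}$ has $L^{3/2}$ norm $O(N^{-2})$ on $|\lambda|\ge N^6$. By the proof of Lemma \ref{lem:crude}, this region contributes $\ls N^{-2}\nrm{\brk\xi\widehat B}_{L^1}\ls\nrm B_{\cP_0}$.

Now let $|\lambda|\le N^6$. Localizing and using \eqref{trace}, we obtain
\begin{equation}\label{cut1}
\int_{|\lambda|\le N^6}\int_{q+k_1+k_2+\lambda e_0=0}|\widehat B(q)|\,a(k_1)b(k_2)\,\ud\lambda\la\nrm B_\cT .
\end{equation}
This handles the region $\brk\lambda\ge\max(N_1,N_2)$. By symmetry, it remains to consider $\brk\lambda\le N_1$. With $k=k_1+\lambda e_0$, we have
\[
|\widehat B\cdot(k_1-k_2)|\le|\widehat B\cdot(k-k_2)|+|\lambda||\widehat B| .
\]
The second term is covered by \eqref{cut1}. The first contributes $\Lambda_0(B;a',b)$, where $a'(k)=\int a(k-\lambda e_0)\brk\lambda^{-1}\ud\lambda$, integrated over the present region. In that region $w(k)/w(k_1)\ls1+|\lambda|/d(k_1)$. Hence
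\[
\int\frac{w(k)}{w(k-\lambda e_0)}\frac{\ud\lambda}{\brk\lambda}\la1 ,
\]
and Cauchy-Schwarz gives $\nrm{a'}_X\la1$.
\end{proof}

\begin{lemma}\label{lem:N}
Let $\Omega\in\cN$ have frequency $\ls N$. Then
\[
\nrm{\Omega\,\psi_1\psi_2}_\cY\ls\nrm\Omega_\cN\nrm{\psi_1}_X\nrm{\psi_2}_X,\qquad\nrm\Omega_\cA\la\nrm\Omega_\cN .
\]
\end{lemma}
\begin{proof}
We may assume that $\Omega$ is elementary of size one. Put $a=|\widehat\psi_1|$ and $b=|\widehat\psi_2|$. The identity
\[
2l=\big[(k_2+l+l')-k_1\big]-\big[(k_2+l')-(k_1+l)\big]
\]
writes $\Omega\psi_1\psi_2$ as a sum of two elementary currents. They are built from the pairs
\begin{equation}\label{pairs}
(a,\ u*v*b)\qquad\text{and}\qquad(v*a,\ u*b).
\end{equation}
This proves the first estimate.

If $l+l'+k_1+k_2=0$, then $2\,l\cdot(k_1-k_2)=(k_1+l)^2-k_1^2-(k_2+l)^2+k_2^2$. Hence $\Lambda_0(\Omega;a,b)$ is bounded by four integrals $\int w(k)a'(k)b'(-k)\,\ud k$. Here $(a',b')$ is as in \eqref{pairs}, possibly with $a,b$ exchanged. So $\nrm\Omega_{\cP_0}\ls1$.

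For the $\cT$ norm, given $f,g$ take $a=f(\xi)1_{|\tau-|\xi||\le1}$ and $b=g(\xi)1_{|\tau+|\xi||\le1}$. The sum of the time frequencies of $\Omega,a,b$ is then $O(N)$. Since $l\in\Gamma$, its spatial part $\xi_l$ satisfies $|l|\ls|\xi_l|\le|\xi_1|+|\xi_1+\xi_l|$. The integral defining $\nrm\Omega_\cT$ is therefore bounded by the sum, over the pairs $(a',b')$ in \eqref{pairs}, of
\[
\int_{|\tau'+\tau''|\ls N}|\xi|\,a'(\tau',\xi)\,b'(\tau'',-\xi)\,\ud\tau'\,\ud\tau''\,\ud\xi .
\]
This is $\la1$ by localizing and \eqref{trace}. Lemma \ref{lem:cut} completes the proof.
\end{proof}

\begin{corollary}\label{cor:quad}
If $B,B'$ have frequency $\ls N$ and $I$ is admissible, then
\[
\Big|\int_{I\times\R^2}B\cdot B'\,\psi\varphi\Big|\la\nrm B_\cB\nrm{B'}_\cB\nrm\psi_X\nrm\varphi_X .
\]
\end{corollary}
\begin{proof}
Write $B=\Omega+G$ and $B'=\Omega'+G'$, with all pieces of frequency $\ls N$. By Lemma \ref{lem:N}, $\nrm G_\cP\le\nrm B_\cP+\nrm\Omega_\cP\la\nrm B_\cB$. We have
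\[
B\cdot B'\,\psi\varphi=B'\cdot(\Omega\psi\varphi)+G\cdot(\Omega'\psi\varphi)+(G\psi)\cdot(G'\varphi).
\]
Apply \eqref{pair} and Lemma \ref{lem:N} to the first two terms, and Cauchy-Schwarz to the last.
\end{proof}

\section{Estimates for $A_\mu$}\label{sec:A}
\subsection{Structure of the equation for $A_\mu$}
Fix a real $\beta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and define
\[
E(q)=\int_0^\infty e^{-it\tau}\beta(t)\frac{\sin t|\xi|}{|\xi|}\,\ud t,\qquad R=1-q^2E,\qquad\kappa(q)=E(q)\,q+R(q)\frac{(0,\xi)}{|\xi|^2}.
\]
The function $-R$ is the Fourier transform in $t$ of $1_{t>0}(2\beta'\cos t|\xi|+\beta''|\xi|^{-1}\sin t|\xi|)$. Hence $|R|\ls d^{-20}$. Since also $|E|\ls\brk\xi^{-1}$, we get $|E|\ls w^{-1}$. Define
\[
\widehat{KJ}=-i\,\kappa\times\widehat J .
\]
The operator $K$ preserves real forms. Its first part inverts the curl in the Lorenz gauge, and its second part corrects the error caused by the cutoff $\beta$.

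Since $q\cdot\kappa=1$, the identity \eqref{cross} shows that $\rd\times KJ$ has Fourier transform $\widehat J-(q\cdot\widehat J)\kappa$. For fixed $\xi$, the symbol $\kappa$ is the Fourier transform of a function supported in $0\le t\le1$. Therefore
\begin{equation}\label{curl}
\rd^\mu J_\mu=0\ \text{ for }|t|<2\qquad\Longrightarrow\qquad\rd\times KJ=J\ \text{ for }|t|<1 .
\end{equation}
The transpose $K^t$ under the pairing $\int B\cdot J$ has the same form as $K$, with $E(-q)$ and $R(-q)$ in place of $E(q)$ and $R(q)$. All estimates below apply to it as well.

Write $K=K'+K''$, where $K''$ corresponds to the part $1_{|\xi|\le1}R\,(0,\xi)/|\xi|^2$ of $\kappa$, and $K'$ to the remaining part $\kappa'$. Then
\begin{equation}\label{kappa}
\kappa'=Eq+O\big(d^{-19}\brk q^{-1}\big).
\end{equation}
Localizing and using \eqref{holder} and \eqref{trace}, we find
\begin{equation}\label{low}
\sup_{|\xi|\le1}\nrm{\widehat{P_NJ}(\cdot,\xi)}_{L^2_\tau}\la\nrm J_\cY,\qquad
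\sup_{|\xi|\le1}\nrm{\widehat{P_N(F\psi)}(\cdot,\xi)}_{L^2_\tau}\la\nrm F_{L^2}\nrm\psi_X .
\end{equation}
Since $|\xi|^{-1}$ is locally integrable, Lemma \ref{lem:crude} gives
\begin{equation}\label{Kpp}
\nrm{P_NK''J}_\cA\ls N^{-5}\nrm J_\cY,\qquad\nrm{P_NK''(F\psi)}_\cA\ls N^{-5}\nrm F_{L^2}\nrm\psi_X .
\end{equation}

We need one algebraic fact. Let $l\in\Gamma$ have time component $l_0$, and let $z$ be any vector. Then $z'=z-(z_0/l_0)l$ is spatial, so $|l_0||z'|\le|l\times z'|=|l\times z|$. That is,
\begin{equation}\label{split}
z=\frac{z_0}{l_0}\,l+O\Big(\frac{|l\times z|}{\brk l}\Big).
\end{equation}
For $q\in\Gamma$, apply this with $l=q$ and $z=q\times p$, and use \eqref{cross}. For $q\notin\Gamma$, we simply have $|\kappa'|\ls\brk q^{-1}$. Thus, for every complex vector $p$,
\begin{equation}\label{symb}
\kappa'(q)\times p=c(q,p)E(q)\,q+O\Big(\frac{|p|}{\brk q}+\frac{|q\cdot p|}{w(q)}\Big),\qquad c(q,p)=1_\Gamma(q)\frac{(q\times p)_0}{\tau}.
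\end{equation}

\subsection{Multilinear estimates}
The next two propositions hold at the critical regularity, with logarithmic losses only in the frequencies of the potentials.

\begin{proposition}\label{prop:bil}
We have $\nrm{P_NKJ}_\cA\la\nrm J_\cY$.
\end{proposition}
\begin{proof}
Let $J$ be as in \eqref{elemJ} with $\nrm a_X=\nrm b_X=1$. By \eqref{Kpp} it suffices to treat $B=P_NK'J$. Put $p=k_2-k_1$, so that $q\times p=2k_1\times k_2$.

\pfstep{Step 1: the $\cP_0$ norm}
Let $a_3,a_4\ge0$ have unit $X$ norm. Let $k_3+k_4=-q$ and $p'=k_4-k_3$. We must bound the integral of $|\det(\kappa'(q),p,p')|\,a(k_1)b(k_2)a_3(k_3)a_4(k_4)$ over $\brk q\sim N$.

The part $Eq$ of $\kappa'$ gives a symbol $O(|\Delta|/w_0)$, where
\[
|\Delta|=|\det(k_1,k_2,k_3)|=|\det(q,k_2,k_3)|=|\det(q,k_1,k_4)| .
\]
Let $F_1,\dots,F_4$ be $w^{1/2}$ times $a,b,a_3,a_4$. By Cauchy-Schwarz,
\[
\int\frac{|\Delta|}{w_0}\prod_{j=1}^4\frac{F_j(k_j)}{w_j^{1/2}}\le\Big(\int\frac{|\Delta|\,F_1^2F_4^2}{w_0w_2w_3}\Big)^{1/2}\Big(\int\frac{|\Delta|\,F_2^2F_3^2}{w_0w_1w_4}\Big)^{1/2}.
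\]
In the first factor fix $k_1,k_4$, so that $k_2=q-k_1$ and $k_3=-(q+k_4)$. The integral in $q$ is $\la1$ by Lemma \ref{lem:jac}. The second factor is symmetric.

For the other part of $\kappa'$, expand the determinant along the time components:
\[
|\det((0,\xi),p,p')|\ls(N_1+N_2)|\xi_3\wedge\xi_4|+(N_3+N_4)|\xi_1\wedge\xi_2| .
\]
By symmetry consider the first term. We have $|R||\xi|^{-2}\ls d_0^{-18}N^{-2}$ for $|\xi|\ge1$. By \eqref{null2}, the corresponding symbol is
\[
\ls\frac{w_1+w_2}{w_0}\big(w_3^{1/2}\rho(k_4)+\rho(k_3)w_4^{1/2}\big).
\]
Its contribution is $\la1$ by \eqref{m2} and \eqref{m3}. Hence $\nrm B_{\cP_0}\la1$.

\pfstep{Step 2: decomposition}
Call a part of the symbol $\kappa'\times p$ \emph{negligible} if it is $O(w_{\max}/w_0)$. By \eqref{m2} and Lemma \ref{lem:rem}(i),(iii), such a part contributes a form $G$ with $\nrm G_\cG+\nrm G_\cT\la1$. We show that the rest of $B$ has $\cN$ norm $\la1$. By Step 1 and Lemmas \ref{lem:cut} and \ref{lem:N}, this proves the proposition.

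\pfstep{Case 1: $d_0\le d_1+d_2$}
We use \eqref{symb}. If, say, $d_1\ge d_2$, then $|p|d_0\ls(N+N_1)d_0\ls w_0+w_1$. Also $q\cdot p=k_2^2-k_1^2$. So the error in \eqref{symb} is negligible. By \eqref{null1},
\[
|c(q,p)|\ls N^{-1}|k_1\times k_2|\ls w_1^{1/2}\rho(k_2)+\rho(k_1)w_2^{1/2}.
\]
The main term is therefore an elementary potential with $u=\delta_0$. Its size is $\la1$ by \eqref{m4} and \eqref{m1}.

\pfstep{Case 2: $d_0>d_1+d_2$}
The error in \eqref{kappa} is negligible, which leaves $2E\,k_1\times k_2$. If $k_j\notin\Gamma$ for $j=1$ or $2$, then $|k_1\times k_2|\ls NN_j\ls Nd_j\ls w_0$, which is negligible. So let $k_1,k_2\in\Gamma$, and assume by symmetry that $N_1\ge N_2$. By \eqref{cross}, $|k_1\times(k_1\times k_2)|\ls N_1w_{\max}$. Thus \eqref{split} gives
\[
k_1\times k_2=c\,k_1+O(w_{\max}),\qquad|c|\ls N_2\vartheta,\qquad\vartheta=|\sin\angle(\xi_1,\xi_2)| .
\]
The error is negligible. Moreover, \eqref{null1} yields $1+N_1N_2\vartheta^2\ls w_0\ls N^2$.

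Localize $a$ and $b$ to balls of radius $N$. Each ball meets $\la1$ dyadic shells, so we may fix $N_j\sim L_j$ with $L_j$ dyadic. Decompose dyadically into $\vartheta\sim\theta$, and put $y=(L_1L_2)^{1/2}\theta\ls N$. Then $|cE|\ls y/(1+y^2)$.

Partition the directions $\pm\xi/|\xi|$ into arcs $\alpha$ of length $\sim\theta$. Let $a_\alpha$ and $b_\alpha$ be the corresponding pieces of $1_\Gamma a$ and $1_\Gamma b$. Each $a_\alpha$ interacts with $O(1)$ pieces $b_{\alpha'}$, and conversely. By \eqref{m1} and Cauchy-Schwarz in $\omega$,
\[
\nrm{a_\alpha}_\cM\la(L_1\theta)^{1/2}\nrm{a_\alpha}_X,\qquad\nrm{b_{\alpha'}}_\cM\la(L_2\theta)^{1/2}\nrm{b_{\alpha'}}_X .
\]
Each pair of arcs gives a multiple of an elementary potential with $v=a_\alpha$ and $u=b_{\alpha'}$. By Cauchy-Schwarz in $\alpha$, the sizes add up to $\la y^2/(1+y^2)$. The sum over dyadic $y\ls N$ is $\la1$.
\end{proof}

\begin{proposition}\label{prop:tri}
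If $B$ has frequency $\ls N'$, then
\[
\nrm{P_NK(B\psi_1\psi_2)}_\cA\ls(\log2NN')^C\nrm B_\cB\nrm{\psi_1}_X\nrm{\psi_2}_X .
\]
\end{proposition}
\begin{proof}
Normalize the three norms to one. In this proof $\la$ allows powers of $\log2NN'$. For $J'\in\cY$, Corollary \ref{cor:quad} and Proposition \ref{prop:bil} give
\[
\Big|\int P_NK(B\psi_1\psi_2)\cdot J'\Big|=\Big|\int B\cdot(P_NK^tJ')\,\psi_1\psi_2\Big|\la\nrm{J'}_\cY .
\]
This bounds the $\cP_0$ norm. As before, it remains to split $P_NK(B\psi_1\psi_2)$ into a part in $\cN$ and a part in $\cG\cap\cT$.

Write $B=\Omega+G$ as in Corollary \ref{cor:quad}, so that $\nrm G_\cG+\nrm G_\cP\la1$. The term $\Omega\psi_1\psi_2$ is covered by Lemma \ref{lem:N} and Proposition \ref{prop:bil}. Let $J=G\psi_1\psi_2=F\psi_2$, where $F=G\psi_1$ and $\nrm F_{L^2}\la1$. The part $K''J$ is covered by \eqref{Kpp}. For $K'J$ we use \eqref{symb} with $p=\widehat J(q)$, which produces three terms.

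First, $|c(q,\widehat J)|\ls|\widehat F|*|\widehat\psi_2|$. So the main term has $\cN$ norm $\la1$ by \eqref{m4} and \eqref{m1}.

Second, the dual of Lemma \ref{lem:rem}(ii) gives $\nrm{P_NJ}_{L^2}\la N^{1/2}$. So the error $|\widehat J|/N$ is covered by Lemma \ref{lem:rem}(ii).

Third, let $T_G\psi=\rd^\mu(G_\mu\psi)+G^\mu\rd_\mu\psi$. Then $\nrm{T_G\psi}_{X^*}\ls\nrm G_{\cP_0}\nrm\psi_X$, and
\[
2\,\rd^\mu J_\mu=\psi_2\,T_G\psi_1+\psi_1\,T_G\psi_2 .
\]
So the error $|q\cdot\widehat J|/w$ is covered by \eqref{m2} and Lemma \ref{lem:rem}(i).
\end{proof}

The following cruder estimate gains a power of $N$ when only one factor has high frequency.
\begin{lemma}\label{lem:gain}
We have $\nrm{P_NK'J}_\cA\ls N^{2/5}\nrm{P_NJ}_{L^2}$ and $\nrm{P_NK'\ud\varphi}_\cA\ls N^{2/5}\nrm{P_N\varphi}_{L^2}$.
\end{lemma}
\begin{proof}
After normalizing the $L^2$ norm on the right, both potentials have the form $\widehat B=w^{-1}(q\times H_1+H_2)$. Here $H=|H_1|+|H_2|$ is supported in $\brk q\sim N$ and $\nrm H_{L^2}\ls1$. Since $|\widehat B|\ls H/d$, we have $\nrm B_\cT\ls\nrm{|\widehat B|^\flat}_{L^2}\ls1$.

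Let $\widehat h=d^{-1/2}H$. Then $\nrm h_{L^2}\ls1$ and $\nrm h_{L^6}\la N^{1/2}$. Hence $\nrm h_{L^4}\la N^{3/8}$ and $\nrm h_{L^6_tL^\infty_x}\la N^{5/6}$. Since $X\subset L^4$, we get $\nrm B_\cG\la N^{3/8}$. For $q+k_1+k_2=0$, \eqref{null2} gives
\[
|\widehat B(q)\cdot(k_1-k_2)|\ls N^{-1/2}\,\widehat h(q)\big(w_1^{1/2}N_2^{1/2}+N_1^{1/2}w_2^{1/2}\big).
\]
Apply H\"older in $L^6_tL^\infty_x\times L^2_{t,x}\times L^3_tL^2_x$ and \eqref{holder} with $r=3/2$. This gives $\nrm B_{\cP_0}\la N^{1/3}$. Conclude by Lemma \ref{lem:cut}.
\end{proof}

\subsection{Solving for the potential}
From now on $\gamma=\frac12+s$ with $0<s\le\frac14$. Fix $0<\eps\le s/1000$, with $\eps<6\gamma-4$ if $\deg V=4$. Put $\sigma_j=s+j\eps$ and
\[
\nrm\psi_{X^s}=\nrm{\brk k^sw^{1/2}\widehat\psi}_{L^2},\quad\nrm B_{\cB^\sigma}=\sup_NN^\sigma\nrm{P_NB}_\cB,\quad\nrm B_{\cA^\sigma}=\sup_NN^\sigma\nrm{P_NB}_\cA .
\]

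\begin{lemma}\label{lem:L}
Let $\nrm{\psi_1}_{X^s},\nrm{\psi_2}_{X^s}\le1$. Then $\nrm{Kj(\psi_1,\psi_2)}_{\cA^{\sigma_4}}\ls1$. Moreover, the operator $\cL B=K(B\psi_1\psi_2)$ splits as $\cL_0+\cL_1$, with both parts bilinear in $(\psi_1,\psi_2)$, so that:
\begin{enumerate}
\item $\cL_1:\cB^s\to\cA^{\sigma_4}$ is bounded;
\item $\cL_0:\cB^\sigma\to\cA^{\sigma'}$ is bounded whenever $\sigma'<\sigma$;
\item $\nrm{P_N\cL_0^9B}_\cA\ls N^{-1/2}\sup_{N'\sim N}\nrm{P_{N'}B}_\cB$.
\end{enumerate}
In {\rm(3)} the nine factors may involve different $\psi_1,\psi_2$, and frequency projections may be inserted between them.
\end{lemma}
\begin{proof}
Let $\delta=1/100$ and fix the output frequency $N$. The parts involving $K''$ are acceptable by \eqref{Kpp}, applied after writing $P_{N'}B=\Omega+G$. We put them in $\cL_1$. Split every input into a low part, of frequency at most $N^\delta$, and a high part. The low parts satisfy
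\[
\nrm{\brk k^n\widehat\psi{}^{\,\mathrm{lo}}}_{L^1}\ls N^{(n+3/2)\delta}\quad(n=0,1),\qquad\nrm{\widehat B^{\mathrm{lo}}}_{L^1}\ls N^\delta\nrm B_{\cB^s}.
\]

In every nonzero term, some input has frequency $\gtrsim N$. If two inputs are high, Propositions \ref{prop:bil} and \ref{prop:tri} therefore give the bound $\la N^{-s-\delta s}$. This is $\ls N^{-\sigma_4}$.

Suppose that $\psi_2$ is low, and that $B$ is low if it is present. Write $j(\psi_1,\psi_2)=2\psi_1\,\ud\psi_2-\ud(\psi_1\psi_2)$. The functions $\psi_1\ud\psi_2$, $\psi_1\psi_2$ and $B\psi_1\psi_2$ have $L^2$ norm $\ls N^{-1/2-s+3\delta}$ at frequency $N$. Lemma \ref{lem:gain} gives the bound $N^{-s-1/10+3\delta}\ls N^{-\sigma_4}$. The same holds with $\psi_1,\psi_2$ exchanged.

This proves the estimate for $Kj$. It also proves (1) if we define
\[
P_N\cL_0B=P_NK'(B\,\psi_1^{\mathrm{lo}}\psi_2^{\mathrm{lo}}).
\]
Only frequencies $\sim N$ of $B$ occur here, so (2) follows from Proposition \ref{prop:tri}.

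For (3), note that $\cL_0$ shifts frequencies by $O(N^\delta)$. On the Fourier side it consists of a scalar kernel, dominated by a convolution kernel of $L^1$ norm $O(N^{3\delta})$, followed by the matrix $\kappa'(q)\times$. If $q_1,q_2,q_3$ have size $\sim N$ and lie within $O(N^\delta)$ of each other, then \eqref{kappa} gives
\[
\kappa'(q_i)=E(q_i)q_1+O(N^{\delta-1})=O(1).
\]
By \eqref{cross}, $(q_1\times)^3=q_1^2\,(q_1\times)$. Also $|E(q_1)E(q_2)E(q_3)|\,|q_1^2|\,|q_1|\ls N^{-1}$. So the product of the three matrices $\kappa'(q_i)\times$ is $O(N^{\delta-1})$. Consequently $\cL_0^3$ gains $N^{10\delta-1}=N^{-9/10}$ in the norm $\nrm{\widehat B}_{L^1}$ at frequency $\sim N$, and $\cL_0^9$ gains $N^{-27/10}$. By Lemma \ref{lem:crude}, passing from $\cB$ to this norm and back to $\cA$ costs $N^2$.
\end{proof}

To treat large data, we cut off the low frequencies of the potential in time. Fix a real $\zeta\in C_c^\infty(-3,3)$ with $\zeta=1$ on $[-2,2]$. Let $M$ be a large dyadic number, $T=M^{-60}$ and $\zeta_T(t)=\zeta(t/T)$. For a 1-form $C$ define $\Theta C=\Theta_0C+\Theta_1C$, where
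\[
\Theta_0C=P_{>M}C,\qquad\Theta_1C=\zeta_T\Big(P_{\le M}C-\big(0,\nabla\Delta^{-1}\rd^j\Pi_{\le M}C_j|_{t=0}\big)\Big).
\]
The subtracted form is closed. Hence $B=\Theta C$ satisfies
\begin{equation}\label{theta0}
\rd\times B=\rd\times C\ \text{ for }|t|\le T,\qquad\rd^jB_j|_{t=0}=\rd^j\Pi_{>M}C_j|_{t=0}.
\end{equation}
By Lemma \ref{lem:crude}, the form multiplying $\zeta_T$ has as Fourier transform a measure of mass $\ls M\nrm C_{\cA^s}$, supported in $|q|\ls M$. In particular $\Theta$ is bounded on $\cA^{\sigma_3}$, with a norm depending on $M$. Since $\nrm{\brk\tau^{1/3}\widehat\zeta_T}_{L^{5/3}}\ls T^{1/15}$, the same lemma with $p=5/3$ gives
\begin{equation}\label{theta}
\nrm{\Theta_1C}_{\cB^{1/3}}\ls M^{7/3}T^{1/15}\nrm C_{\cA^s}\le M^{-1}\nrm C_{\cA^s},\qquad\nrm{\Theta_0C}_{\cB^{\sigma'}}\le M^{\sigma'-\sigma}\nrm C_{\cA^\sigma}\quad(\sigma'<\sigma).
\end{equation}

We say that a map on a ball \emph{is $O(\eta)$} if it is real-analytic, and it and its first derivative are bounded by a constant times $\eta$. The constant may depend on the ball but not on $M$.

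\begin{proposition}\label{prop:pot}
Fix a ball in $X^s$ centered at the origin, and let $M$ be sufficiently large. There is a map $\psi\mapsto C\in\cA^{\sigma_3}$ on this ball, commuting with spatial translations, such that $C$ is real and
\begin{equation}\label{eqC}
C=KJ,\qquad J=\Im(\psi\,\overline{\ud\psi})+B|\psi|^2,\qquad B=\Theta C .
\end{equation}
The map $\psi\mapsto C\in\cA^{\sigma_3}$ is $O(1)$, and the map $\psi\mapsto B\in\cB^{\sigma_2}$ is $O(M^{-\eps})$.
\end{proposition}
\begin{proof}
Take $(\psi_1,\psi_2)=(\psi,\bar\psi)$ in Lemma \ref{lem:L}. The equation is $C=C^0+UC$, where $C^0=\frac1{2i}Kj(\psi,\bar\psi)\in\cA^{\sigma_4}$ and $U=\cL\Theta$. Write $U=U_0+U_1$ with $U_0=\cL_0\Theta_0$ and $U_1=\cL_1\Theta_0+\cL\Theta_1$. For $s<\sigma'<\sigma\le\sigma_4$, Lemma \ref{lem:L} and \eqref{theta} give
\[
\nrm{U_0}_{\cA^\sigma\to\cA^{\sigma'}}+\nrm{U_1}_{\cA^\sigma\to\cA^{\sigma_4}}+\nrm{U_0^9}_{\cA^\sigma\to\cA^{\sigma_4}}\ls M^{-c}
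\]
for some $c=c(\sigma,\sigma')>0$.

Expand $U^9=(U_0+U_1)^9$. In a word containing $U_1$, each factor $U_0$ loses an arbitrarily small amount of regularity, while each factor $U_1$ restores the regularity $\sigma_4$. Hence $U^9$ has norm $\ls M^{-c}$ on $\cA^{\sigma_3}$. The same bound holds for the associated multilinear form in $\psi$. Therefore
\[
C=(1-U^9)^{-1}\sum_{n=0}^8U^nC^0=\sum_{n\ge0}U^nC^0
\]
converges in $\cA^{\sigma_3}$ and defines a map that is $O(1)$. It is real and solves \eqref{eqC}. The assertion about $B$ follows from \eqref{theta}.
\end{proof}

\section{Estimates for $\phi$}\label{sec:phi}
\subsection{Structure of the wave equation}
In the auxiliary gauge we denote the scalar field by $\psi$ and the potential by $B$. With $\Box=-\rd_t^2+\Delta$, the covariant wave operator is $\Box-Q_B$, where
\[
Q_B\psi=i\rd^\mu(B_\mu\psi)+iB^\mu\rd_\mu\psi+B\cdot B\,\psi,\qquad\int Q_B\psi\,\varphi=\int\big(-iB\cdot j(\psi,\varphi)+B\cdot B\,\psi\varphi\big).
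\]
Let $\nu(k)=\brk k^sd(k)^\eps$, and define
\[
\nrm\psi_S=\nrm{\nu w^{1/2}\widehat\psi}_{L^2},\qquad\nrm H_{S'}=\nrm{\nu w^{-1/2}\widehat H}_{L^2}.
\]
Then $S\subset X^s\cap C_tH^\gamma$. For $(f,g)\in H^\gamma\times H^{\gamma-1}$, the truncated free wave
\[
\mathcal W(f,g)=\zeta(t)\Big(\cos(t|\nabla|)f+\frac{\sin t|\nabla|}{|\nabla|}g\Big)
\]
satisfies $\nrm{\mathcal W(f,g)}_S\le C_0\nrm{(f,g)}_{H^\gamma\times H^{\gamma-1}}$. The operator
\[
\mathcal EH(t)=-\zeta(t)\int_{-\infty}^t\frac{\sin(t-t')|\nabla|}{|\nabla|}\zeta(t')H(t')\,\ud t'
\]
satisfies $\Box\mathcal EH=H$ for $|t|<2$. It maps $S'$ to $S$. Indeed, multiplication by $\zeta$ is bounded on both spaces, and the kernel may be cut off smoothly for $t-t'\ge6$, after which its symbol is $O(w^{-1})$, like $E$.

Given $B$, $\psi$ and $F$, put
\[
\psi^\sharp=\mathcal E(Q_B\psi+F),\qquad\pi^\sharp=\rd_t\psi^\sharp-iB_0\psi .
\]
For $|t_0|<2$ and a function $h$ on $\R^2$, let $\varphi=\zeta(t)\cos((t_0-t)|\nabla|)h$. Integrate by parts the term $i\rd^\mu(B_\mu\psi)$ in the Duhamel integral for $\rd_t\psi^\sharp$. The boundary term cancels $-iB_0\psi$, and we obtain a weak form of the twisted Duhamel formula of \cite{Oh}:
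\begin{equation}\label{twist}
\int\pi^\sharp(t_0)h\,\ud x=\int_{-3}^{t_0}\!\!\int\big(iB\cdot j(\psi,\varphi)-B\cdot B\,\psi\varphi-F\varphi\big)\,\ud x\,\ud t .
\end{equation}

\subsection{Multilinear estimates}
We use the following elementary observation. Suppose that a bilinear form is bounded on $X\times X$, and couples only frequencies at which a given even weight differs by a factor of at most $L$. If the weight is applied to one argument and its reciprocal to the other, then the bound grows by a factor $O(L)$. To see this, decompose into dyadic level sets of the weight and use Cauchy-Schwarz.

Let $\cD$ be the Banach algebra of functions on $\R^2$ that act by multiplication on both $H^\gamma$ and $H^{\gamma-1}$.

\begin{lemma}\label{lem:fixed}
Let $B\in\cA^{\sigma_2}$. Then multiplication by $B(t)$ is a bounded, norm-continuous family of operators $H^\gamma\to H^{\gamma-1}$. For every $M\ge1$,
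\[
\nrm{\Delta^{-1}\rd^j\Pi_{>M}B_j}_{C_t\cD}\ls M^{-\eps}\nrm B_{\cA^{\sigma_2}} .
\]
\end{lemma}
\begin{proof}
Let $b=|\widehat{P_NB}|^\flat$. By definition, convolution with $b$ maps $\widehat{H^{1/2}}$ to $\widehat{H^{-1/2}}$ with norm $\nrm{P_NB}_\cT$. Let $b_L$ be the part of $b$ with $\brk\xi\sim L$. Convolution with $L^{-1}b_L$ is bounded on $\widehat{H^{1/2}}$ with norm $\ls\nrm{P_NB}_\cT$. For output frequencies $\ls L$ this follows from the preceding bound. For larger output frequencies it follows from $\nrm{b_L}_{L^1}\ls L\nrm{P_NB}_\cT$ (Lemma \ref{lem:crude}).

Summing over dyadic $L\ls N$, convolution with $\brk\xi^{-1}b$ has norm $\la\nrm{P_NB}_\cT$ on $\widehat{H^{1/2}}$, and by duality on $\widehat{H^{-1/2}}$. Raising all Sobolev exponents by $s$ costs $N^s$. Each piece $P_NB$ is Lipschitz in $t$ in these norms. Now sum over $N$, noting that $\Pi_{>M}P_N=0$ unless $N\gtrsim M$.
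\end{proof}

\begin{proposition}\label{prop:wave}
Let $B\in\cA^{\sigma_2}$ and $\psi\in S$, and take $F=0$. Then $\pi^\sharp$ is continuous on $(-2,2)$ with values in $H^{\gamma-1}$, and
\[
\nrm{Q_B\psi}_{S'}+\sup_{|t|<2}\nrm{\pi^\sharp(t)}_{H^{\gamma-1}}\ls\big(\nrm B_{\cB^{\sigma_2}}+\nrm B_{\cB^{\sigma_2}}^2\big)\nrm\psi_S .
\]
The corresponding multilinear estimates hold as well.
\end{proposition}
\begin{proof}
Decompose each factor $B$ into its pieces $P_NB$, and let $N$ be the largest frequency of the potentials in a given term. By \eqref{pair} and Corollary \ref{cor:quad}, each term in $\int Q_B\psi\,\varphi$ or in \eqref{twist} is bounded on $X\times X$. The bound is $\la$ the product of the $\cB$ norms of the pieces.

For $Q_B\psi$, insert the weight $\nu$, which costs $N^{s+\eps}$ by \eqref{weights}. For \eqref{twist}, insert the weight $\brk\xi^s$, which costs $N^s$, and use $\nrm{\brk\xi^{-s}w^{1/2}\widehat\varphi}_{L^2}\ls\nrm h_{H^{1-\gamma}}$. Since $\sigma_2=s+2\eps$, the dyadic sums converge.

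For dyadic pieces of $B$ and Schwartz $\psi$, the formula \eqref{twist} is elementary and $\pi^\sharp$ is continuous. Both facts pass to the limit by these bounds and Lemma \ref{lem:fixed}.
\end{proof}

\begin{lemma}\label{lem:W}
Let $p\in\{1,3,5\}$, or let $p=7$ and $\eps<6\gamma-4$. There is $c>0$ such that
\[
\int|\zeta_T\psi_1\cdots\psi_p\,\varphi|\ls T^c\prod_{i=1}^p\nrm{\psi_i}_S\ \nrm{\brk\xi^{1-\gamma}d^{1/2-\eps}\widehat\varphi}_{L^2}.
\]
\end{lemma}
\begin{proof}
By \eqref{strich} and interpolation, $S\subset L^r_{t,x}$ for $2\le r\le3/(1-\gamma)$. If $r<3/(1-\gamma)$, then restriction to $|t|\le3T$ gains a power of $T$, by interpolation with $L^\infty_tL^2_x$. For $p=1$ and $p=3$, put $\varphi\in L^2$ and $\psi_i\in L^{2p}$.

For $p=5$, interpolation between $L^2$ and the $L^6$ case of \eqref{strich} puts $\varphi$ in $L^{r_0}$, where $\frac1{r_0}=\frac16+\frac{2s}3$. Put $\psi_i\in L^r$ with $\frac1r=\frac16-\frac{2s}{15}>\frac{1-\gamma}3$.

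For $p=7$, Sobolev embedding gives $\varphi\in L^{1/\eps}_tL^{2/\gamma}_x$. By \eqref{strich}, $\psi_i\in L^{p_1}_tL^r_x$ with $\frac7{p_1}=5-6\gamma$ and $\frac7r=1-\frac\gamma2$. H\"older in time gains $T^{6\gamma-4-\eps}$.
\end{proof}

The hypothesis of Theorem \ref{thm:lwp} means that $\deg V\le3$, or that $\deg V=4$ and $\gamma>2/3$. So Lemma \ref{lem:W} applies to every monomial in
\begin{equation}\label{F}
F=\zeta_T\big(m\psi+W(\psi)\big).
\end{equation}
It follows that, on balls of $S$, the map $\psi\mapsto F\in S'$ is $O(T^c)$. So is the contribution of $F$ to $\pi^\sharp\in C_tH^{\gamma-1}$.

\section{Proof of the main theorems}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:lwp}]
\pfstep{Step 1: solution in the auxiliary gauge}
Let $\nrm\psi_S\le2C_0\cI$. Define $C,B,J$ by Proposition \ref{prop:pot} and $F$ by \eqref{F}, and form $\psi^\sharp$ and $\pi^\sharp$. Put
\[
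\chi_0=\Delta^{-1}\rd^j\Pi_{>M}C_j|_{t=0},\qquad\Phi(\psi)=\psi^\sharp+\mathcal W\big(e^{i\chi_0}f-\psi^\sharp(0),\ e^{i\chi_0}g-\pi^\sharp(0)\big).
\]
By Section \ref{sec:phi} and Proposition \ref{prop:pot}, the maps taking $\psi$ to $\chi_0\in\cD$, to $\psi^\sharp\in S$ and to $\pi^\sharp\in C_tH^{\gamma-1}$ are all $O(M^{-c})$ for some $c>0$. Thus $\Phi(\psi)=\mathcal W(f,g)+O(M^{-c})$.

For $M$ large in terms of $\cI,\gamma,m,V$, the map $\Phi$ is a contraction of the ball. This fixes $T=M^{-60}$. By the implicit function theorem, the fixed point $\psi$ is a Lipschitz, real-analytic function of $(f,g)$. So are $B\in\cA^{\sigma_3}$ and
\[
\pi:=\rd_t\psi-iB_0\psi\in C((-2,2);H^{\gamma-1}),
\]
since $\pi$ is the sum of $\pi^\sharp$ and the time derivative of a free wave. By construction,
\begin{equation}\label{aux}
(\Box-Q_B)\psi=F\ \text{ for }|t|<2,\qquad(\psi,\pi)|_{t=0}=e^{i\chi_0}(f,g).
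\end{equation}

\pfstep{Step 2: smooth data}
The construction is smooth in the data and commutes with spatial translations. If $f,g\in H^\infty$, then all spatial derivatives of $\psi$, $\pi$ and $B$ therefore lie in the same spaces as $\psi$, $\pi$ and $B$. Hence $\psi,\pi\in C_tH^\infty$. By Lemma \ref{lem:crude}, $\brk\xi^n\widehat B\in L^1$ for all $n$.

The equation \eqref{aux} now holds classically, and $J$ in \eqref{eqC} is the current of $(B,\psi)$. Since $F$ is a real multiple of $\psi$, we get $\rd^\mu J_\mu=0$ for $|t|<2$. By \eqref{curl} and \eqref{theta0}, $\rd\times B=J$ for $|t|\le T$. So $(B,\psi)$ solves \eqref{CSH} on $[-T,T]$.

\pfstep{Step 3: return to the Coulomb gauge}
For general data, let $\alpha=\Delta^{-1}(\rd_2J_1-\rd_1J_2)$ and define, for $|t|\le T$,
\[
\chi(t)=\Delta^{-1}\rd^j\Pi_{>1}B_j(t)+\int_0^t\Pi_{\le1}(B_0-\alpha)\,\ud t' .
\]
We claim that $\chi\in C_t\cD$ is a Lipschitz, real-analytic function of the data. For the terms involving $B$, this follows from Lemmas \ref{lem:fixed} and \ref{lem:crude}. The term involving $\alpha$ has spatial Fourier transform bounded by
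\[
1_{|\xi|\le1}\,|\xi|^{-1}\int\brk\tau^{-1}|\widehat J|\,\ud\tau\ls1_{|\xi|\le1}\,|\xi|^{-1}\sum_NN^{-1/2}\nrm{\widehat{P_NJ}(\cdot,\xi)}_{L^2_\tau}.
\]
This is integrable in $\xi$ by the multilinear bounds \eqref{low}. For the term $B|\psi|^2$ in $J$, we apply them after writing $P_{N'}B=\Omega+G$ and using Lemma \ref{lem:N}. The claim follows. Also $\chi(0)=\chi_0$, by \eqref{theta0}. Therefore
\begin{equation}\label{map}
(f,g)\longmapsto e^{-i\chi}(\psi,\pi)\in C([-T,T];H^\gamma\times H^{\gamma-1})
\end{equation}
is Lipschitz and real-analytic, and it takes the value $(f,g)$ at $t=0$.

For $f,g\in H^\infty$, set $A=B-\ud\chi$ and $\phi=e^{-i\chi}\psi$. This is a solution of \eqref{CSH} with $\D_t\phi=e^{-i\chi}\pi$. By translation invariance again, $\phi,\D_t\phi\in C_tH^\infty$. By definition of $\chi$, we have $\Pi_{>1}\rd^jA_j=0$. The low frequency part $\Pi_{\le1}\rd^jA_j$ vanishes at $t=0$ by \eqref{theta0}. Its time derivative is
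\[
\Pi_{\le1}\big(\rd^j(\rd_tB_j-\rd_jB_0)+\Delta\alpha\big)=0,
\]
because $\rd\times B=J$. So $A$ is in the Coulomb gauge. The spatial Fourier transform of $A(t)$ is a locally integrable function, so $A$ is given by \eqref{coulomb}.

Thus \eqref{map} agrees with the smooth solution on $H^\infty$ data, which are dense. Since $A(t)\in\dot H^{2\gamma-1}$ is a continuous polynomial in $(\phi,\D_t\phi)(t)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
Let $f\in C_c^\infty$ be real, zero near the origin, and equal to a constant $c\ne0$ on a disc $D$. Let $g=0$, so that $A_j(0)=0$. Fix a real, radial $h\in C_c^\infty$ with $h\ne0$, and put
\[
f_n=f+n^{1/2}h(nx),\qquad g_n=-i\,n^{3/2}h(nx).
\]
For $0<\gamma<1/2$ we have $\nrm{(f_n-f,g_n)}_{H^\gamma\times H^{\gamma-1}}\ls n^{\gamma-1/2}$. Hence the data converge for every $\gamma<1/2$.

For large $n$ we have $\Im(f_n\bar g_n)=n^2h(nx)^2$. By \eqref{coulomb}, the initial potential on $D$ is then
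\[
(A_1,A_2)=\frac{\nrm h_{L^2}^2}{2\pi}\,\frac{(x_2,-x_1)}{|x|^2}.
\]
It is nonzero and independent of $n$. This proves (1).

For (2), suppose that all the solutions exist on $[-T,T]$. Transform each of them by the function $\chi$ that solves $\Box\chi=-\rd^\mu A_\mu$ with $(\chi,\rd_t\chi)(0)=(0,-A_0(0))$. In the resulting Lorenz gauge, $(A,\phi)$ solves a semilinear wave system. Its Cauchy data are determined locally by $(A_j,\phi,\D_t\phi)(0)$. By finite speed of propagation, $|\phi_n|$ is independent of $n$, for large $n$, in the domain of dependence of $D$.

On the other hand, $\rd_t^2|\phi|^2=2|\D_t\phi|^2+2\Re(\bar\phi\,\D_t^2\phi)$. On $\{0\}\times D$, the equation therefore gives
\[
\rd_t^2\big(|\phi_n|^2-|\phi|^2\big)=-2c^2(A_1^2+A_2^2)\ne0 .
\]
So on an open subset of $(-T,T)\times\R^2$, the difference $|\phi_n|-|\phi|$ is a fixed nonzero function for all large $n$. Hence $\phi_n\not\to\phi$ in $L^2_{\mathrm{loc}}$.
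\end{proof}

\begin{thebibliography}{99}
\bibitem{BHT} I. Bejenaru, S. Herr and D. Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. 26 (2010).
\bibitem{BCW} J. Bennett, A. Carbery and J. Wright, \emph{A non-linear generalisation of the Loomis-Whitney inequality and applications}, Math. Res. Lett. 12 (2005).
\bibitem{Bou} N. Bournaveas, \emph{Low regularity solutions of the Chern-Simons-Higgs equations in the Lorentz gauge}, Electron. J. Differential Equations 2009, No. 114.
\bibitem{CC} D. Chae and K. Choe, \emph{Global existence in the Cauchy problem of the relativistic Chern-Simons-Higgs theory}, Nonlinearity 15 (2002).
\bibitem{CH} Y. Cho and S. Hong, \emph{Almost critical regularity of non-abelian Chern-Simons-Higgs system in the Lorenz gauge}, arXiv:2002.04154.
\bibitem{GV} J. Ginibre and G. Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. 133 (1995).
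\bibitem{HKP} J. Hong, Y. Kim and P. Y. Pac, \emph{Multivortex solutions of the abelian Chern-Simons-Higgs theory}, Phys. Rev. Lett. 64 (1990).
\bibitem{HL} S. Hong and K. Lee, \emph{Almost optimal local well-posedness of the Chern-Simons-Dirac system in the Coulomb gauge}, arXiv:1912.11353.
\bibitem{Huh1} H. Huh, \emph{Local and global solutions of the Chern-Simons-Higgs system}, J. Funct. Anal. 242 (2007).
\bibitem{Huh2} H. Huh, \emph{Towards the Chern-Simons-Higgs equation with finite energy}, Discrete Contin. Dyn. Syst. 30 (2011).
\bibitem{HO} H. Huh and S.-J. Oh, \emph{Low regularity solutions to the Chern-Simons-Dirac and the Chern-Simons-Higgs equations in the Lorenz gauge}, arXiv:1209.3841.
\bibitem{JW} R. Jackiw and E. J. Weinberg, \emph{Self-dual Chern-Simons vortices}, Phys. Rev. Lett. 64 (1990).
\bibitem{KM} S. Klainerman and M. Machedon, \emph{Smoothing estimates for null forms and applications}, Duke Math. J. 81 (1995).
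\bibitem{KS} S. Klainerman and S. Selberg, \emph{Bilinear estimates and applications to nonlinear wave equations}, Commun. Contemp. Math. 4 (2002).
\bibitem{LST} B. Liu, P. Smith and D. Tataru, \emph{Local wellposedness of Chern-Simons-Schr\"odinger}, Int. Math. Res. Not. (2014).
\bibitem{MS} M. Machedon and J. Sterbenz, \emph{Almost optimal local well-posedness for the $(3+1)$-dimensional Maxwell-Klein-Gordon equations}, J. Amer. Math. Soc. 17 (2004).
\bibitem{Oh} S.-J. Oh, \emph{Finite energy global well-posedness of the Chern-Simons-Higgs equations in the Coulomb gauge}, arXiv:1310.3955.
\bibitem{P1} H. Pecher, \emph{Global well-posedness in energy space for the Chern-Simons-Higgs system in temporal gauge}, arXiv:1502.06228.
\bibitem{P2} H. Pecher, \emph{The Chern-Simons-Higgs and the Chern-Simons-Dirac equations in Fourier-Lebesgue spaces}, arXiv:1811.08791.
\bibitem{ST} S. Selberg and A. Tesfahun, \emph{Global well-posedness of the Chern-Simons-Higgs equations with finite energy}, arXiv:1201.0975.
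\bibitem{Tat} D. Tataru, \emph{On global existence and scattering for the wave maps equation}, Amer. J. Math. 123 (2001).
\bibitem{ZZ} H. Zhang and J. Zhou, \emph{Almost optimal well-posedness for Chern-Simons gauged $O(3)$ sigma model under the Lorenz gauge}, arXiv:2607.16792.
\end{thebibliography}

\end{document}
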